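\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\f}{\mathbf f}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
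\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\begin{center}
\large\textbf{AN OPTIMAL ERROR BOUND FOR THE PIECEWISE DETERMINISTIC LIMIT OF A MULTISCALE STOCHASTIC SPATIAL GENE NETWORK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study reaction networks on a grid of $N^d$ sites. Diffusing species, with about $\mu$ molecules per site, are coupled to rare species attached to finitely many macroscopic regions. For $d=1$ and one diffusing species, Debussche and Nguepedja Nankep proved convergence to an infinite dimensional piecewise deterministic Markov process (PDMP) when $\mu/\log N\to\infty$. We bound the error of this approximation for all $N$ and all $\mu>0$, in any dimension and for any number of species. For mass action kinetics with complexes of at most $m$ molecules and a bounded limit, the total variation error on the trajectories of the rare species is at most of order
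$N^{-2}\big(1+g_d(N)/\mu+g_{d(m-1)}(N)/\mu^{m-1}\big)$,
where $g_1(N)=N$, $g_2(N)=\log N$ and $g_n(N)=1$ for $n\ge3$. We prove a matching lower bound in every regime. This determines exactly the scalings for which the hybrid limit holds for all such networks. They include scalings in which almost every site is empty.
\end{abstract}

\section{Introduction}

A gene is present in one or two copies and changes state at random times, whereas the proteins which regulate it may be numerous and diffuse through the cell. The usual stochastic description puts the molecules on a grid and lets them jump and react at Poisson times. A hybrid model replaces the abundant species by a reaction-diffusion equation and keeps the jumps of the rare ones. It is a PDMP in the sense of Davis \cite{Dav93}, with an infinite dimensional continuous component. To use it, one needs to know the error in terms of the mesh $1/N$ and of the number $\mu$ of molecules per site.

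For systems with one scale, the deterministic limit goes back to Arnold and Theodosopulu \cite{AT80}. Blount proved it in the supremum norm when $\mu/\log N\to\infty$ \cite{Blo92}, and studied other assumptions on the density in \cite{Blo94}. Laws of large numbers and fluctuation theorems have also been obtained through correlation functions \cite{DP91,BDP92,Kot92}. In the opposite direction, it is known that the grid model loses its bimolecular reactions in dimensions two and three if the mesh is refined while the number of molecules is kept fixed \cite{Isa09,HHP12}.

For multiscale systems without space, convergence to a PDMP is proved in \cite{CDMR12}, and error bounds are given in \cite{JK12}. Pathwise bounds for hybrid schemes on a mesh are found in \cite{CE16}. Popovic and V\'eber \cite{PV20} obtain a measure-valued PDMP from a model in which molecules react through a kernel of fixed range. When the rare species are present on every site, the limit is deterministic, see \cite{DN17} and the recent work \cite{DH26}.

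Our starting point is the article \cite{DN20} of Debussche and Nguepedja Nankep, in which fast reactions take place on the sites and the rare species live on finitely many macrosites. Their main result, Theorem 3.1, is the convergence in law to a PDMP, with the supremum norm in space. It assumes $d=1$, one diffusing species, a dissipative reaction term and $\mu/\log N\to\infty$. It is proved by compactness and gives no rate.

Here we determine the order of the error, with no relation between $N$ and $\mu$. We allow any dimension, several species with different diffusion coefficients, and arbitrary polynomial fast reactions. No dissipativity is assumed, so that the particle system may explode. The relevant quantity is
\[
\eps=\int_0^1\big(\kappa(t)+\kappa(t)^{m-1}\big)\,dt,\qquad \kappa(t)=\mu^{-1}(1+N^2t)^{-d/2},
\]
where $m$ bounds the number of molecules on either side of a reaction. The function $\kappa(t)$ is the order of the peak concentration due to one molecule which has diffused for a time $t$. For mass action kinetics we show that the error is $O(N^{-2}+\eps)$, in total variation for the whole trajectory of the rare species, and that this order is attained. Thus $\eps\to0$ is necessary and sufficient for the hybrid limit to hold for all networks of order $m$. For bimolecular networks on the circle, it only says that the total number of molecules $N\mu$ tends to infinity. The rates used in \cite{DN20} are written with powers instead of falling factorials, and for them the optimal order is $N^{-2}+\mu^{-1}$. We also recover the convergence in the supremum norm, with a rate.

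The proof freezes the trajectory of the rare species and estimates its likelihood. We use the duality of independent random walks and centered correlation functions, the $v$-functions of \cite{DP91,BDP92}; conditioning over short time windows also comes from that theory. Deducing sharp bounds at low order from rough bounds at high order is a known way to treat a hierarchy, see for instance \cite{Lac23}, and the factor $g_d(N)$ is familiar from entropy estimates for exclusion processes \cite{JM18}. The estimate in the supremum norm follows \cite{Blo92}. The main difficulty is uniformity when $\mu$ is small, since the concentration on an occupied site is then at least $1/\mu$, and $\eps$ may tend to zero arbitrarily slowly. We resolve it by a truncation under which the hierarchy of correlation functions closes at every order (Lemma \ref{lem:apriori}).

Section \ref{s2} presents the model, its limit and the tools. The main results are stated in Section \ref{s3}, where the upper bound is proved. The lower bound is proved in Section \ref{s4}.

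\section{Modeling and asymptotics}\label{s2}

\subsection{Notation}

The torus $I=(\R/\Z)^d$ is cut into $k^d$ equal cubes $J_\ell$, the \emph{macrosites}. For $N\ge2$ a multiple of $k$, these are cut into $N^d$ cubes in all, the \emph{sites}, indexed by $y\in\T_N=(\Z/N\Z)^d$. The site $y$ lies in $J_{\ell(y)}$. A function is \emph{piecewise Lipschitz} if it is Lipschitz on each macrosite.

There are $n_C$ diffusing species, and $\Lambda=\T_N\times\{1,\dots,n_C\}$. A function $f$ on $\Lambda$ is identified with a step function from $I$ to $\R^{n_C}$. We write $f(y)=(f(y,j))_j$ and $\bar f(y)=\sum_jf(y,j)$. The orthogonal projection on step functions is $P_N$. The norms $\|\cdot\|_q$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^q(I;\R^{n_C})$, and
\[
\|f\|_*=\sup\{\langle\varphi,f\rangle:\ \|\varphi\|_\infty+\Lip\varphi\le1\}.
\]
For functions on a finite set, $f\cdot g=\sum_xf(x)g(x)$, without normalization. We write $(n)_q=n(n-1)\cdots(n-q+1)$. For $\alpha\in\N^{n_C}$, we set $|\alpha|=\sum_j\alpha_j$, $z^\alpha=\prod_jz_j^{\alpha_j}$ and $(z)_\alpha=\prod_j(z_j)_{\alpha_j}$. The letters $c,C$ denote positive constants independent of $N$ and $\mu$.

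\subsection{The multiscale network}

Let $\mu>0$ and $M=\mu N^d$. The state is $(X,\nu)$. Here $X\in\N^\Lambda$ counts the diffusing molecules, and $\nu=(\nu_\ell)_\ell$, with $\nu_\ell\in\N^{n_D}$, counts the rare ones on each macrosite. We set $u^N=(u_C^N,u_D^N)=(X/\mu,\nu)$. Fix an integer $m\ge2$, the \emph{order} of the network, and finite sets $\fR_f$ and $\fR_s$ of fast and slow reactions. There are three kinds of transitions.

\medskip\noindent\textbf{\textit{Diffusion.}} A molecule of species $j$ jumps to each neighbouring site at rate $\theta_jN^2$, where $\theta_j>0$.

\medskip\noindent\textbf{\textit{Fast reactions.}} For $r\in\fR_f$, the vector $X(y)$ jumps by $\gamma_r\in\Z^{n_C}$ at rate
\begin{equation}\label{rate}
\mu\sum_{|\alpha|\le m}c^N_{r,\alpha}(\nu_{\ell(y)})\,\mu^{-|\alpha|}(X(y))_\alpha .
\end{equation}
The real coefficient $c^N_{r,\alpha}$ may depend on $N$ and $\mu$. It vanishes unless $\alpha+\gamma_r\in\N^{n_C}$ and $|\alpha+\gamma_r|\le m$.

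\medskip\noindent\textbf{\textit{Slow reactions.}} For $r\in\fR_s$, the state jumps to $(\Gamma_r(X),\nu+\gamma_r^D)$ at rate $\lambda_r(\langle a^r,u_C^N\rangle,\nu)$. The function $\lambda_r(\cdot,\nu)$ is $C^2$ on $\R$, and $a^r$ is piecewise Lipschitz. The map $\Gamma_r:\N^\Lambda\to\N^\Lambda$ may depend on $N$ and $\mu$, and changes each coordinate by at most $\beta\ge0$.

\medskip
All rates, here and in the limit below, are assumed to be nonnegative, and to vanish for transitions which would make a number of molecules negative. Initially $u_D^N(0)=\nu_0$. For some step function $v_0^N\ge0$, either $X_0=\mu v_0^N$, or the $X_0(x)$ are independent Poisson variables with means $\mu v_0^N(x)$. Other initial laws can be treated by conditioning on $X_0$.

\subsection{The problem at the limit}

Fix coefficients $c_{r,\alpha}(\nu_\ell)$ and a Lipschitz function $v_0\ge0$. On $J_\ell$ put
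\[
F(z,\nu)=\sum_{r\in\fR_f}\sum_{|\alpha|\le m}\gamma_r\,c_{r,\alpha}(\nu_\ell)z^\alpha,
\]
and define $F^N$ in the same way from $c^N_{r,\alpha}$. Let $\Theta=\operatorname{diag}(\theta_j)$. The PDMP $v=(v_C,v_D)$ starts at $(v_0,\nu_0)$. Its continuous component is the mild solution of
\begin{equation}\label{pde}
\partial_tv_C=\Theta\Delta v_C+F(v_C,v_D),
\end{equation}
and $v_D$ jumps by $\gamma_r^D$ at rate $\lambda_r(\langle a^r,v_C\rangle,v_D)$. Both $u^N$ and $v$ are sent to a cemetery state if they explode.

Given $T,R>0$, let $\pi_R$ be the probability that $v$ does not stay in the set $\{\|v_C\|_\infty\le R,\ \|v_D\|_\infty\le R\}$ during $[0,T]$. If $v$ does not explode, then $\pi_R\to0$ as $R\to\infty$. If $v_D$ takes finitely many values and $F$ satisfies the dissipativity assumption of \cite{DN20}, then $\pi_R=0$ for large $R$.

The error is measured by $\delta=N^{-2}+\eps+\zeta$, where $\kappa(t)=\mu^{-1}(1+N^2t)^{-d/2}$ and
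\begin{align}
\eps&=\int_0^1(\kappa+\kappa^{m-1})\,dt\ \asymp\ \frac{g_d(N)}{N^2\mu}+\frac{g_{d(m-1)}(N)}{N^2\mu^{m-1}},\label{eps}\\
\zeta&=\|v_0^N-P_Nv_0\|_\infty+\max_{r,\alpha,\ \|\nu_\ell\|_\infty\le R}|c^N_{r,\alpha}(\nu_\ell)-c_{r,\alpha}(\nu_\ell)|+\frac\beta\mu .\notag
\end{align}
Here $g_1(N)=N$, $g_2(N)=\log N$ and $g_n(N)=1$ for $n\ge3$. Note that $\eps\ge c/M$, and that $\int_0^T\kappa^q\le C\eps$ for $1\le q\le m-1$.

The term $\zeta$ records the difference between the data of the two models. We speak of a \emph{mass action network} when $c^N=c$, $\beta=0$, and $X_0$ is Poisson with $v_0^N=P_Nv_0$. Then $\zeta=0$.

\begin{remark}\label{rem:model}
In \cite{DN20}, $d=n_C=n_D=1$ and the fast rates are $\mu\lambda_r(X(y)/\mu,\nu_\ell)$, with $\lambda_r$ a polynomial with coefficients $c_{r,\alpha}$. We call these \emph{power rates}. Expanding powers in falling factorials gives \eqref{rate} for some $m$, with $c^N=c+O(1/\mu)$ when $\mu\ge1$. The condition $\alpha+\gamma_r\in\N^{n_C}$ is automatic, because the coefficient of $(X(y))_\alpha$ depends only on the values of the rate at $X(y)\le\alpha$. A slow reaction of \cite{DN20} adds a bounded amount to $X$ on every site of a macrosite. We understand this amount to be rounded and truncated, in any way, so that numbers of molecules stay in $\N$. Then $\beta$ is bounded.
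\end{remark}

\subsection{Convergence tools}

\subsubsection{The discrete Laplace operator}

Let $\nabla_N$ and $\Delta_N$ be the usual finite differences with step $1/N$. Set $T(t)=e^{t\Theta\Delta}$ and $T_N(t)=e^{t\Theta\Delta_N}$, with $t$ in a fixed bounded interval. The kernel $p_t$ of $T_N(t)$ on $\Lambda$ is symmetric and Markovian. For each species, it is a product of $d$ kernels of the simple random walk on $\Z/N\Z$. It is classical that such a kernel is a nonincreasing function of the distance, with maximum of order $(1+N^2t)^{-1/2}$. Its total variation is therefore at most twice its maximum. Hence
\begin{equation}\label{heat}
p_t(x,x')\le p_t(x,x)\asymp\mu\kappa(t),\qquad \|\nabla_NT_N(t)f\|_\infty\le Ct^{-1/2}\|f\|_\infty .
\end{equation}
Let $\cP_t$ be the set of functions $T_N(t)g$ with $g\ge0$ and $\sum_\Lambda g\le1$. These sets decrease with $t$. For $f\in\cP_t$,
\begin{equation}\label{Pt}
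\|f\|_\infty\le C\mu\kappa(t)\le CN^{-d}t^{-d/2},\qquad |f\cdot w|\le\|T_N(t)w\|_\infty .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $E_N(t)=T_N(t)P_N-P_NT(t)$. For $0<t\le T$,
\[
\|E_N(t)f\|_\infty\le CN^{-1}\min\big(\Lip f,\ t^{-1/2}\|f\|_\infty\big).
\]
If $f$ and its Lipschitz constants on the macrosites are bounded by $1$, then $\|E_N(t)f\|_2\le CN^{-2}t^{-3/4}$.
\end{lemma}

\begin{proof}
It suffices to treat one species with $\theta=1$. We have
\[
E_N(t)f=\int_0^tT_N(t-s)(\Delta_NP_N-P_N\Delta)T(s)f\,ds .
\]
For smooth $g$, the function $(\Delta_NP_N-P_N\Delta)g$ is the discrete divergence of a flux. On each face of a site, this flux is the difference between two averages of the normal derivative of $g$: one against a symmetric tent across the face, and one over the face. It is thus bounded by $C\min(\|\nabla g\|_\infty,N^{-2}\|\nabla^3g\|_\infty)$. For $g=T(s)f$ this is at most
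$C\min(1,(N^2s)^{-1})\min(\Lip f,s^{-1/2}\|f\|_\infty)$.
By \eqref{heat}, it remains to integrate against $(t-s)^{-1/2}$, which gives the first bound.

For the second bound, note that $T_N(t)$ and $P_NT(t)$, acting on step functions, are diagonal in the discrete Fourier basis. At the frequency $\xi\in(-N/2,N/2]^d$ their eigenvalues are
\[
e^{-t\lambda_N(\xi)}\qquad\text{and}\qquad\sum_{\xi'\in\xi+N\Z^d}\varsigma(\xi')e^{-4\pi^2t|\xi'|^2},
\]
where $\lambda_N(\xi)=4N^2\sum_i\sin^2(\pi\xi_i/N)$ and $\varsigma(\xi')=\prod_i\operatorname{sinc}^2(\pi\xi_i'/N)$. The weights $\varsigma(\xi')$ sum to one, $|\xi'|\ge|\xi|$, and $1-\varsigma(\xi)\le C|\xi|^2N^{-2}$. Also $\lambda_N(\xi)\ge16|\xi|^2$ and $0\le4\pi^2|\xi|^2-\lambda_N(\xi)\le C|\xi|^4N^{-2}$. So the eigenvalues differ by at most $CN^{-2}\lambda_Ne^{-t\lambda_N/2}$, and
\[
\|E_N(t)P_Nf\|_2\le CN^{-2}\|\Delta_NT_N(t/2)P_Nf\|_2 .
\]
Mollification at scale $\sqrt t$ gives $f=f_1+f_2$ with $\|\nabla f_1\|_2\le Ct^{-1/4}$ and $\|f_2\|_2\le Ct^{1/4}$. The last norm is then at most $C(t^{-1/2}\|\nabla f_1\|_2+t^{-1}\|f_2\|_2)\le Ct^{-3/4}$.

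Finally $E_N(t)(f-P_Nf)=-P_NT(t)(f-P_Nf)$. We have $\|f-P_Nf\|_2\le C/N$, and $(1-P_N)T(t)$ has norm at most $CN^{-1}t^{-1/2}$ on $L^2$. By duality, this term has norm at most $CN^{-2}t^{-1/2}$.
\end{proof}

\subsubsection{Factorial products}

Let $x_1,x_2,\dots\in\Lambda$ be the positions of the molecules of $X$, and let $u=X/\mu$. For a list $\f=(f_1,\dots,f_n)$ of nonnegative functions on $\Lambda$, set
\[
D(\f;X)=\mu^{-n}\sum_{i_1,\dots,i_n\text{ distinct}}f_1(x_{i_1})\cdots f_n(x_{i_n}),
\]
with $D=1$ for the empty list. Sublists are denoted by $\f_S$, for $S\subset[n]=\{1,\dots,n\}$. Directly from the definition,
\begin{equation}\label{remove}
D(\f,g;X)\le(g\cdot u)\,D(\f;X),\qquad D(\f;X+X')=\sum_SD(\f_S;X')D(\f_{S^c};X).
\end{equation}
If the molecules only diffuse, then $s\mapsto D(T_N(t-s)\f;X_s)$ is a martingale, where $T_N$ acts on each element of the list.

Let $\e_y^\alpha$ be the list made of $\alpha_j$ copies of the indicator of $(y,j)$, for each $j$. Then $D(\e_y^\alpha;X)=\mu^{-|\alpha|}(X(y))_\alpha$. Let $[\alpha]_y$ be the configuration equal to $\alpha$ at $y$ and empty elsewhere. Since $D(\e_y^\alpha;X)D(\f;X-[\alpha]_y)=D(\f,\e_y^\alpha;X)$, we get from \eqref{remove}
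\begin{equation}\label{product}
D(\e_y^\alpha;X)\,D(\f;X-[\alpha]_y+[\alpha']_y)=\sum_SD(\f_S;[\alpha']_y)\,D(\f_{S^c},\e_y^\alpha;X).
\end{equation}
Hence the generator $\cA$ of the fast reactions satisfies
\begin{equation}\label{gen}
\cA D(\f;X)=\sum_{S\ne\emptyset}\sum_{y,\,|\alpha|\le m}b(\f_S,y,\alpha)\,D(\f_{S^c},\e_y^\alpha;X),
\end{equation}
where
\[
b(\f_S,y,\alpha)=\mu\sum_{r\in\fR_f}c^N_{r,\alpha}(\nu_{\ell(y)})\big(D(\f_S;[\alpha+\gamma_r]_y)-D(\f_S;[\alpha]_y)\big).
\]
For a single function $f$ we have $\sum_{y,\alpha}b(f,y,\alpha)z(y)^\alpha=f\cdot F^N(z,\nu)$. Suppose that $\zeta\le1$, $\|\nu\|_\infty\le R$ and $\f\in\cP_s^n$. By \eqref{Pt}, for $|\alpha|\le m$ and any $i\in S$,
\begin{equation}\label{bbound}
|b(\f_S,y,\alpha)|+\mu D(\f_S;[\alpha]_y)\le C\kappa(s)^{|S|-1}\bar f_i(y)\,\one_{|S|\le m}.
\end{equation}
Comparing $X$ and $\Gamma_r(X)$ with their minimum and using \eqref{remove}, we also have
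\begin{equation}\label{burst}
|D(\f;\Gamma_r(X))-D(\f;X)|\le\frac\beta\mu\sum_{S\ne[n]}D(\f_S;X).
\end{equation}

For a function $z$ on $\Lambda$, the centered product is
\[
W(\f;X,z)=\sum_SD(\f_S;X)\prod_{i\notin S}(-f_i\cdot z).
\]
It is the coefficient of $\xi_1\cdots\xi_n$ in $e^{-f\cdot z}\prod_x(1+f(x)/\mu)^{X(x)}$, where $f=\sum_i\xi_if_i$. Expanding the logarithm of this expression gives a sum over the partitions $\Pi$ of $[n]$:
\begin{equation}\label{wick}
W(\f;X,z)=\sum_\Pi\ \prod_{\{i\}\in\Pi}f_i\cdot(u-z)\prod_{S\in\Pi,\ |S|\ge2}\frac{(|S|-1)!}{(-\mu)^{|S|-1}}\Big(\prod_{i\in S}f_i\Big)\cdot u .
\end{equation}
If $\f\in\cP_s^n$, the factor of a block with $|S|\ge2$ is bounded by $C\kappa(s)^{|S|-1}\|T_N(s)u\|_\infty$.

\subsubsection{Martingale inequalities}

We use the classical inequalities of Burkholder, Rosenthal and Freedman in the following form. Let $p\ge2$. Martingale differences $\xi_i$ satisfy
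\[
\Big\|\max_j\Big|\sum_{i\le j}\xi_i\Big|\Big\|_{L^p(\P)}\le C_p\Big(\sum_i\|\xi_i\|_{L^p(\P)}^2\Big)^{1/2}.
\]
A martingale $\cM$ starting at $0$, with jumps bounded by $b_1$ and predictable bracket $\langle\cM\rangle$, satisfies $\|\sup|\cM|\|_{L^p(\P)}\le C_p(\|\langle\cM\rangle_\infty^{1/2}\|_{L^p(\P)}+b_1)$. If moreover $\langle\cM\rangle_\infty\le b_2$, then $\P(\sup|\cM|\ge\eta)\le2\exp(-\eta^2/(2b_2+2b_1\eta))$.

\section{An optimal error bound}\label{s3}

We write $\dTV(u_D^N,v_D)$ for the total variation distance between the laws of the trajectories on $[0,T]$. Our main result is the following.

\begin{theorem}[Error of the hybrid approximation]\label{thm:main}
Let $T,R>0$. There is a constant $C$, depending only on $T$, $R$ and the data of the limit, such that the following holds for all $N$ and all $\mu>0$, with $\delta=N^{-2}+\eps+\zeta$.

\smallskip\noindent
(i) $\dTV(u_D^N,v_D)\le\pi_R+C\delta$.

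\smallskip\noindent
(ii) Let $\varphi$ be piecewise Lipschitz. Let $\Phi$ be a measurable function of a discrete trajectory and of $z\in\R$, of class $C^2$ in $z$, with $|\Phi|,|\partial_z\Phi|,|\partial_z^2\Phi|\le1$. With the convention $\Phi=0$ in case of explosion,
\[
\big|\E\Phi\big(u_D^N,\langle\varphi,u_C^N(T)\rangle\big)-\E\Phi\big(v_D,\langle\varphi,v_C(T)\rangle\big)\big|\le2\pi_R+C_\varphi\delta .
\]
(iii) There are a coupling of $u^N$ and $v$ and an event $\cG$, with $\P(\cG)\ge1-\pi_R-C\delta$, on which neither process explodes during $[0,T]$ and
\[
u_D^N=v_D\ \text{ on }[0,T],\qquad\sup_{t\le T}\|u_C^N(t)-v_C(t)\|_*\le C\delta^{1/(4d+8)}.
\]
Moreover, for $0<\eta\le1$,
\begin{equation}\label{supnorm}
\P\Big(\cG\cap\Big\{\sup_{t\le T}\|u_C^N(t)-v_C(t)\|_\infty>\eta\Big\}\Big)\le CN^{d+2}e^{-\mu\eta^2/C}+C\,\frac{N^{-1}+\zeta}\eta .
\end{equation}
If the $a^r$ are only bounded and measurable, the same holds with $N^{-1}$ in place of $N^{-2}$ in $\delta$.
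\end{theorem}

The next theorem shows that (i) cannot be improved. Its proof is postponed to Section \ref{s4}.

\begin{theorem}[Optimality]\label{thm:lower}
Let $d\ge1$, $m\ge2$ and $T>0$. There are $c>0$, $N_0$, $t_*\in(0,T]$, and four networks of order $m$, with one diffusing species and $\pi_2=0$, such that the following holds for $N\ge N_0$.

\smallskip\noindent
(i) The first three are mass action networks. For every $\mu>0$, at least one of them satisfies
\[
\dTV\big(u_D^N(t_*),v_D(t_*)\big)\ge c\min(1,N^{-2}+\eps).
\]
(ii) The fourth has power rates and $\zeta=1/\mu$. For every $\mu\ge1$, the same distance is at least $c/\mu$.
\end{theorem}

Letting $N\to\infty$ and then $R\to\infty$, we obtain the range of validity of the hybrid limit.

\begin{corollary}
Let $\mu=\mu_N>0$ be any sequence. Then $u_D^N$ converges in law to $v_D$, for every mass action network of order $m$ whose PDMP does not explode, if and only if $\eps\to0$. In that case the convergence holds in total variation, and under a coupling $\sup_{t\le T}\|u_C^N-v_C\|_*\to0$ in probability.
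\end{corollary}

For $m=2$, the condition reads $N\mu\to\infty$ if $d=1$, $N^2\mu/\log N\to\infty$ if $d=2$, and $N^2\mu\to\infty$ if $d\ge3$.

\begin{remark}
Consider the model of \cite{DN20}, as in Remark \ref{rem:model}, with $\mu\ge1$. Then $\eps\le2/\mu$ and $\zeta\le\|v_0^N-P_Nv_0\|_\infty+C/\mu$. After conditioning on the initial state, part (iii) gives Theorem 3.1 of \cite{DN20}. If the initial error is $O(1/\mu)$, the error in the supremum norm is $O(\sqrt{\log N/\mu}+1/N)$ in probability. If moreover the $a^r$ are piecewise Lipschitz and $\pi_R=0$, the total variation error is $O(N^{-2}+\mu^{-1})$, without the condition $\mu/\log N\to\infty$. That condition is needed for the supremum norm, already at time $0$ for Poisson initial data.
\end{remark}

\begin{remark}
Optimality refers to the class of networks of order $m$; a particular network may have a smaller error. We do not claim that the exponent $1/(4d+8)$ in (iii) is optimal.
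\end{remark}

\noindent\textbf{\textit{Proof of Theorem \ref{thm:main}.}} We may assume that $\delta$ is smaller than a fixed constant, so that $N$ and $M$ are large and $\zeta$ is small. We first prescribe the slow reactions and truncate the fast ones. For the resulting process we bound the correlation functions, prove a rough law of large numbers, and improve it to a sharp estimate of two moments. A likelihood formula then restores the slow reactions.

\subsection{Prescribed slow reactions and truncation}

A \emph{history} is a finite sequence $\omega=((s_i,r_i))_{i\le|\omega|}$ of times $0<s_1<\dots<s_{|\omega|}\le T$ and of slow reactions. It determines a discrete trajectory $\nu_t$ starting at $\nu_0$, and the solution $v^\omega$ of \eqref{pde} with $v_D=\nu$. Let $\cW$ be the set of histories for which $\nu_t$ stays in the state space, and $\nu$ and $v^\omega$ are bounded by $R$ on $[0,T]$. Constants never depend on $\omega\in\cW$. Let $v^N$ solve
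\[
\partial_tv^N=\Theta\Delta_Nv^N+F^N(v^N,\nu_t),\qquad v^N(0)=v_0^N .
\]

\begin{lemma}\label{lem:det}
For $\omega\in\cW$ and $\delta$ small, $v^N$ exists on $[0,T]$. For $\varphi$ piecewise Lipschitz,
\[
\|v_t^N-v_t^\omega\|_\infty\le C(N^{-1}+\zeta)\le1,\qquad|\langle\varphi,v_t^N-v_t^\omega\rangle|\le C_\varphi(N^{-2}t^{-3/4}+\zeta).
\]
\end{lemma}

\begin{proof}
The function $f_s=F(v_s^\omega,\nu_s)$ is bounded. By the mild formula, $v_t^\omega$ is Lipschitz, uniformly in $t$. So $f_s$ is uniformly piecewise Lipschitz, and a Taylor expansion on each site gives $P_Nf_s=F(P_Nv_s^\omega,\nu_s)+O(N^{-2})$. The difference $z=v^N-P_Nv^\omega$ satisfies
\[
z_t=T_N(t)z_0+E_N(t)v_0+\int_0^tE_N(t-s)f_s\,ds+\int_0^tT_N(t-s)\big[F^N(v_s^N,\nu_s)-P_Nf_s\big]ds .
\]
As long as $\|v^N\|_\infty\le R+1$, the bracket is bounded pointwise by $C(|z_s|+\zeta+N^{-2})$. Lemma \ref{lem:lin} and Gronwall's lemma in $L^\infty$ give the first bound and the existence on $[0,T]$. In $L^2$ they give $\|z_t\|_2\le C(N^{-2}t^{-3/4}+\zeta)$. Finally $\langle\varphi,v^\omega_t-P_Nv^\omega_t\rangle=\langle\varphi-P_N\varphi,v^\omega_t-P_Nv^\omega_t\rangle=O(N^{-2})$.
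\end{proof}

Under $\P^\omega$, the process $X$ diffuses, undergoes the fast reactions in the environment $\nu_t$, and jumps to $\Gamma_{r_i}(X_{s_i-})$ at each time $s_i$. We write $\cA_t$ and $b_t$ for the objects in \eqref{gen} with $\nu=\nu_t$, and
\[
u_t=X_t/\mu,\qquad w_t=u_t-v_t^N,\qquad\eps_\omega=\eps+|\omega|\beta/\mu .
\]

\noindent\textbf{\textit{Scales.}} Put
\[
h=\frac T{\lceil TM^{1/(d+2)}\rceil},\qquad t_i=ih,\qquad L=h^{-1/(2m)},\qquad l=\lceil(\mu L)^{-1/d}\rceil\le N .
\]
Then $h^{d+2}\asymp1/M$, and
\begin{equation}\label{theta}
\kappa(h)\le Ch^2,\qquad\vartheta:=\int_0^{4h}(L+\kappa(s))^{m-1}ds\le C(h^{1/2}+\eps).
\end{equation}
In particular $h$ and $\vartheta$ are small when $\eps$ is small. Set
\[
n_0=4(d+2),\qquad n_1=n_0+(d+4)m,\qquad p_0=d(n_1+m)+2 .
\]
Fix an integer $p\ge2$, depending only on $d$ and $m$, so large that
\begin{equation}\label{choicep}
(ML)^3L^{-p}+h^{p/4-1-d/2}\le CM^{-p_0}.
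\end{equation}

\noindent\textbf{\textit{Truncation.}} Cut $\Z/N\Z$ into intervals of lengths between $l$ and $2l$. A \emph{box} $Q\subset\Lambda$ is a product of $d$ such intervals and of one species, and $X(Q)$ is the number of molecules in it. Let $\tau$ be the first time $t\in[0,T]$ at which
\[
\text{(a)}\quad\|T_N(3h)u_t\|_\infty>R+2,\qquad\text{or}\qquad\text{(b)}\quad X_t(Q)>2pL\mu l^d\ \text{ for some box }Q,
\]
with $\tau=\infty$ if there is none. This definition does not involve $\omega$. Until Section \ref{s:conclusion}, \emph{all fast and slow reactions after time $\tau$ are suppressed}, while the molecules go on diffusing.

For $t<\tau$, and also for $t=\tau>0$,
\begin{equation}\label{good}
\|u_t\|_1+\|T_N(3h)u_t\|_\infty\le C,\qquad\|T_N(s)u_t\|_\infty\le C(L+\kappa(s))\quad(0\le s\le T).
\end{equation}
For $t<\tau$, the first bound comes from (a), since $T_N$ preserves mass. For the second, bound the maximum of a one dimensional kernel on an interval by its average plus its variation there. This gives $\sum_Q\max_Qp_s(x,\cdot)\le C(l^{-d}+\mu\kappa(s))$. By (b), $T_N(s)u_t\le CL(1+\mu l^d\kappa(s))$. If $l=1$, use $\mu\kappa\le1$. If $l\ge2$, use $L\mu l^d\le2^d$. Finally, the jump at time $\tau$ adds either at most $m$ molecules, or at most $\beta\le\mu$ molecules per point. It increases $T_N(s)u$ by at most $C\kappa(s)+1$.

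By \eqref{good}, $\fm:=1+\sup_{t\le T}\|u_t\|_1\le C+\|u_0\|_1$ has bounded moments of all orders. In particular, all expectations below are finite. Given $t$ and $\f$, write $\f^s=T_N(t-s)\f$. For a stopping time $\sigma\le t$, Dynkin's formula reads
\begin{equation}\label{dynkin}
\begin{aligned}
\E^\omega[D(\f;X_t)\mid\cF_\sigma]=D(\f^\sigma;X_\sigma)&+\E^\omega\Big[\int_\sigma^t\one_{s<\tau}\cA_sD(\f^s;X_s)\,ds\ \Big|\ \cF_\sigma\Big]\\
&+\E^\omega\Big[\sum_{\sigma<s_i\le t\wedge\tau}\big(D(\f^{s_i};X_{s_i})-D(\f^{s_i};X_{s_i-})\big)\ \Big|\ \cF_\sigma\Big].
\end{aligned}
\end{equation}
The next three subsections prove the following estimate.

\begin{proposition}\label{prop:key}
There is $\eps_0>0$ with the following property. Suppose that $\zeta\le1$, $\eps_\omega\le\eps_0$, and that $\|\nu_t\|_\infty\le R$ and $\|v^N_t\|_\infty\le R+1$ on $[0,T]$. Then the event
\[
\Omega_0=\Big\{\tau=\infty,\ \sup_{t\le T}\|T_N(3h)w_t\|_\infty\le C(\eps_\omega+h^{1/4})\Big\}
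\]
satisfies
\begin{equation}\label{rough}
\P^\omega(\Omega_0^c)\le CM^{-p_0}.
\end{equation}
Moreover, for $t\le T$ and $\|\varphi\|_\infty\le1$,
\begin{equation}\label{sharp}
|\E^\omega\langle\varphi,w_t\rangle|+\E^\omega\langle\varphi,w_t\rangle^2\le C\eps_\omega .
\end{equation}
\end{proposition}

In these subsections we work under the hypotheses of the proposition, and omit $\omega$ from $\P^\omega$ and $\E^\omega$.

\subsection{Bounds on the correlation functions}

Let $G_s(y)=\sum_{|\alpha|\le m}D(\e_y^\alpha;X_s)$. A \emph{weight} is a deterministic measurable family of functions $\psi_s:\T_N\to[0,\mu h]$, $s\le T$, with $\sum_y\psi_s(y)\le1$.

\begin{lemma}\label{lem:apriori}
Let $n,q\ge0$ be integers, and let $\eps_0$ be small enough in terms of $n$ and $q$. For every weight $\psi$, every $\f\in\cP_0^n$ and $t\in[t_i,t_{i+1}]\subset[0,T]$,
\[
\E\big[A_t^q\,D(\f;X_t)\big]\le C_{n,q}\,h^q,\qquad\text{where }A_t=\int_{t_i}^t\psi_s\cdot G_s\,ds .
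\]
\end{lemma}

The lemma is used only for $n$ and $q$ bounded in terms of $d$ and $m$, so that one value of $\eps_0$ suffices.

\begin{proof}
Let first $q=0$. Fix $n\ge m$, and let $\rho<\infty$ be the supremum of $\E D(\f;X_t)$ over $t\le T$, $n'\le n$ and $\f\in\cP_0^{n'}$. Apply \eqref{dynkin} with $\sigma=\tau\wedge(t-3h)^+$ and take expectations. If $\sigma>0$, then $t-\sigma\ge3h$, and $D(\f^\sigma;X_\sigma)\le C$ by \eqref{good}. The event $\{\sigma=0\}$ contributes at most $\E D(\f^0;X_0)\le(R+1)^n$. By \eqref{burst}, the slow reactions contribute at most $C\eps_\omega\rho$.

The integral only involves times $s\ge t-3h$ with $s<\tau$. A term $D(\f^s_{S^c},\e_y^\alpha;X_s)$ of \eqref{gen} has $n'-|S|+|\alpha|$ arguments. The excess of this number over $n$ is at most $m-|S|$. It is also at most $|S^c|$, because $|\alpha|\le n$. We can therefore come back to at most $n$ arguments by removing elements of $\f^s_{S^c}$ with \eqref{remove}. These elements belong to $\cP_{t-s}$, so each removal costs a factor $C(L+\kappa(t-s))$ by \eqref{good}. Together with \eqref{bbound}, this gives
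\[
\E\big[\one_{s<\tau}|\cA_sD(\f^s;X_s)|\big]\le C(L+\kappa(t-s))^{m-1}\rho .
\]
Thus $\rho\le C+C(\vartheta+\eps_\omega)\rho$, and $\rho\le C$ if $\eps_0$ is small.

For $q\ge1$ we argue by induction. Let $\rho_q$ be the same supremum for $\E[A_t^qD(\f;X_t)]$, with $t\in[t_i,t_{i+1}]$. Apply Dynkin's formula to $A_s^qD(\f^s;X_s)$ on $[t_i,t]$. The initial term vanishes. As above, the reactions contribute at most $C(\vartheta+\eps_\omega)\rho_q$. By \eqref{product} with $\alpha'=\alpha$, the derivative of $A_s^q$ contributes
\[
q\int_{t_i}^t\sum_{S,y,\alpha}\psi_s(y)\,D(\f^s_S;[\alpha]_y)\,\E\big[A_s^{q-1}D(\f^s_{S^c},\e_y^\alpha;X_s)\big]\,ds .
\]
The expectation is at most $Ch^{q-1}$ by the induction hypothesis. The terms with $S=\emptyset$ thus give at most $Ch^q$. For $S\ne\emptyset$, only $|S|\le m$ occurs, and
\[
\sum_y\psi_s(y)D(\f_S^s;[\alpha]_y)\le Ch\,\kappa(t-s)^{|S|-1}
\]
by \eqref{bbound} and $\psi_s\le\mu h$. These terms also give at most $Ch^q$. Hence $\rho_q\le Ch^q+C(\vartheta+\eps_\omega)\rho_q$, and the result follows.
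\end{proof}

\begin{lemma}\label{lem:boxes}
The probability that $\tau\le T$ and (b) holds at time $\tau$ is at most $CM^{-p_0}$.
\end{lemma}

\begin{proof}
Let $s_*=(l/N)^2$. By Chebyshev's inequality, each box $Q$ has a neighbourhood $Q^+$ with at most $Cl^d$ points such that $T_N(s)\one_{Q^+}\ge\frac12\one_Q$ for $s\le s_*$. Let $\f$ consist of $p$ copies of $\one_{Q^+}$, and let $t\le T$. Lemma \ref{lem:apriori} gives $\E D(\f;X_t)\le Cl^{dp}$.

Consider the event $\{t-s_*\le\tau\le t,\ X_\tau(Q)>2pL\mu l^d\}$. The molecules only diffuse after $\tau$, and $L\mu l^d\ge1$. So, on this event,
\[
\E[D(\f;X_t)\mid\cF_\tau]\ge(2\mu)^{-p}(X_\tau(Q))_p\ge2^{-p}(Ll^d)^p .
\]
Its probability is therefore at most $CL^{-p}$. We sum over the boxes and over a grid of times $t$ of mesh at most $s_*$. There are at most $C(N/l)^{d+2}\le C(ML)^3$ terms, and \eqref{choicep} concludes.
\end{proof}

\subsection{A rough law of large numbers}

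We denote by $\cO$ any nonnegative random variable, not depending on time, with $\|\cO\|_{L^p(\P)}\le Ch^{1/2}$. For $s\in[t_i,t_{i+1})$ with $i\ge3$, let $\hat s=t_{i-3}$ and $U_s=T_N(s-\hat s)u_{\hat s}$. For $s<3h$, let $U_s=v_s^N$. Then $\|U_s\|_\infty\le R+2$ for $s\le\tau$.

\begin{lemma}\label{lem:replace}
Let $\psi$ be a weight, and let $\phi$ be deterministic and measurable with $|\phi_s(y,\alpha)|\le\psi_s(y)$. For all $t\le T\wedge\tau$,
\[
\Xi_t:=\Big|\int_0^t\sum_{y,\,|\alpha|\le m}\phi_s(y,\alpha)\big[D(\e_y^\alpha;X_s)-U_s(y)^\alpha\big]ds\Big|\le C\vartheta+\cO .
\]
\end{lemma}

\begin{proof}
For $s\ge3h$, apply \eqref{dynkin} to $\e_y^\alpha$ between $\hat s$ and $s$, on the event $\{\hat s<\tau\}$. By \eqref{wick} with $z=0$, the first term is $U_s(y)^\alpha+O(\kappa(h))$. In the integrand at a time $\sigma<\tau$, we remove all the arguments indexed by $S^c$. By \eqref{bbound} and \eqref{good}, the absolute values of the integrands, summed over $\alpha$, are at most $(H_{s-\sigma}G_\sigma)(y)$, where $H_t$ is the symmetric operator
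\[
H_t=C(L+\kappa(t))^{m-1}\sum_je^{\theta_jt\Delta_N}.
\]
By \eqref{burst} and \eqref{good}, a slow reaction at a time $\sigma\in(\hat s,s]$ contributes at most $C\beta\mu^{-1}(L+\kappa(s-\sigma))^{m-1}$. After integration in $s$, all the slow reactions together give at most $C\eps_\omega\vartheta\le C\vartheta$.

Define
\[
(\cK\psi)_\sigma=\int_\sigma^{(\sigma+4h)\wedge T}H_{s-\sigma}\psi_s\,ds,\qquad\cI_t(\psi)=\int_0^t\psi_s\cdot G_s\,ds .
\]
The set of weights is convex and stable under $e^{t\Delta_N}$. So there is a constant $C_1$ such that $\cK\psi/(C_1\vartheta)$ is a weight for every weight $\psi$. We may assume that $C_1\vartheta\le1/2$. For $i\ge3$ let
\[
Y_i=\int_{t_i}^{t_{i+1}}\sum_{y,\alpha}\phi_s(y,\alpha)D(\e_y^\alpha;X_s)\,ds,\qquad Z_i=\int_{t_i}^{t_{i+1}}\!\!\int_{t_{i-3}}^s(H_{s-\sigma}\psi_s)\cdot G_\sigma\,d\sigma\,ds .
\]
We have shown that, for $3h\le t_j\le T\wedge\tau$,
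\[
\Big|\sum_{3\le i<j}\E[Y_i\mid\cF_{t_{i-3}}]-\int_{3h}^{t_j}\sum_{y,\alpha}\phi_s(y,\alpha)U_s(y)^\alpha ds\Big|\le\sum_{3\le i<j}\E[Z_i\mid\cF_{t_{i-3}}]+C(\vartheta+h).
\]
The variables $Y_i$ and $Z_i$ are $\cF_{t_{i+1}}$-measurable. By Lemma \ref{lem:apriori}, their $L^p(\P)$ norms are at most $Ch$. Along each residue class of $i$ modulo $4$, the variables $Y_i-\E[Y_i\mid\cF_{t_{i-3}}]$ are martingale differences, and likewise for $Z_i$. There are at most $T/h$ of them. By Burkholder's inequality, we may drop the conditional expectations above, simultaneously for all $j$, at the price of an error $\cO$.

Next, $\sum_{i<j}Z_i\le\cI_{t_j}(\cK\psi)$. The first three windows and an incomplete last window contribute $\cO$, since $\max_i\int_{t_i}^{t_{i+1}}\psi_s\cdot G_s\,ds$ has $L^p(\P)$ norm at most $Ch^{1-1/p}$. Therefore
\begin{equation}\label{self}
\Xi_t\le\cI_t(\cK\psi)+C\vartheta+\cO\qquad(t\le T\wedge\tau).
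\end{equation}

It remains to bound $\cI_t(\cK\psi)$. The choice $\phi_s(y,\alpha)=\psi_s(y)$ in \eqref{self} gives, for every weight $\psi$,
\[
\cI_t(\psi-\cK\psi)\le C+\cO .
\]
We apply this to $\tilde\psi=\frac12\sum_{n\ge0}\cK^n\psi$, which is a weight and satisfies $\tilde\psi-\cK\tilde\psi=\psi/2$. We obtain $\cI_t(\psi)\le C+\cO$ for every weight. In particular $\cI_t(\cK\psi)\le C\vartheta+\cO$, which we insert in \eqref{self}.
\end{proof}

\begin{proof}[Proof of \eqref{rough}]
Fix $i$ and $x\in\Lambda$. For $s\le t_{i+1}$ let $f_s=p_{t_{i+2}-s}(x,\cdot)\in\cP_h$. By \eqref{Pt} and \eqref{theta}, $\bar f_s$, extended by $0$ for $s>t_{i+1}$, is a weight. For $t\le t_{i+1}\wedge\tau$,
\[
f_t\cdot w_t=f_0\cdot w_0+\cM_t+\int_0^t\sum_{y,\alpha}b_s(f_s,y,\alpha)\big[D(\e_y^\alpha;X_s)-v_s^N(y)^\alpha\big]ds+O(\eps_\omega).
\]
Here $\cM$ is a martingale, stopped at $t_{i+1}\wedge\tau$, and the last term comes from the slow reactions.

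The variable $f_0\cdot w_0$ is either zero, or a compensated Poisson sum with variance and coefficients at most $C\kappa(h)$. The jumps of $\cM$ are at most $C\kappa(h)$. Before $\tau$ there are at most $CM$ molecules, and $\|\nabla_Nf_s\|_\infty\le CN^{-d}h^{-(d+1)/2}$ by \eqref{heat}. So diffusion contributes at most $CM^{-1}h^{-d-1}\le Ch$ to $\langle\cM\rangle$. The fast reactions contribute at most $C\kappa(h)\cI_T(\bar f)$, and $\cI_T(\bar f)$ is bounded in $L^p(\P)$ by Lemma \ref{lem:apriori}. By Rosenthal's inequality, $|f_0\cdot w_0|+\sup|\cM|\le\cO$.

By Lemma \ref{lem:replace}, we may replace $D(\e_y^\alpha;X_s)$ by $U_s(y)^\alpha$ in the integral. Let $\varrho(t)=\sup_{s\le t\wedge\tau}\|T_N(3h)w_s\|_\infty$. Since $v_s^N=T_N(s-\hat s)v^N_{\hat s}+O(h)$, we have $\|U_s-v_s^N\|_\infty\le\varrho(s)+Ch$ for $s\le\tau$. Thus, for $t\in[t_i,t_{i+1}]$ with $t\le\tau$,
\[
|T_N(t_{i+2}-t)w_t(x)|\le C\int_0^t\varrho(s)\,ds+C(\eps_\omega+h^{1/2})+\cO_i(x),
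\]
where $\|\cO_i(x)\|_{L^p(\P)}\le Ch^{1/2}$ uniformly in $i$ and $x$. We apply $T_N(h)$ in the variable $x$. As $t_{i+2}-t+h\le3h$, we obtain
\[
\varrho(t)\le C\int_0^t\varrho(s)\,ds+C(\eps_\omega+h^{1/2})+\max_i\|T_N(h)\cO_i\|_\infty .
\]
By Jensen's inequality and \eqref{Pt}, $\|T_N(h)\cO_i\|_\infty^p\le Ch^{-d/2}N^{-d}\sum_x\cO_i(x)^p$. So the maximum exceeds $h^{1/4}$ with probability at most $Ch^{p/4-1-d/2}\le CM^{-p_0}$.

Outside this event, Gronwall's lemma gives $\varrho(T)\le C(\eps_\omega+h^{1/4})<1$. Then (a) cannot hold at time $\tau$, because $\|v^N\|_\infty\le R+1$. Lemma \ref{lem:boxes} treats (b), and \eqref{rough} follows.
\end{proof}

\subsection{The sharp estimate}

Write $W_t(\f)=W(\f;X_t,v_t^N)$ and
\[
V_n(t)=\sup_{\f\in\cP_0^n}|\E W_t(\f)| .
\]
By Lemma \ref{lem:apriori}, $V_n(t)\le C$ for $n\le n_1+m$. By \eqref{rough}, the Cauchy-Schwarz inequality and the choice of $p_0$,
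\begin{equation}\label{crude}
\E\big[\one_{\Omega_0^c}(\fm M^{d/2})^{n_1+m}\big]\le C/M\le C\eps .
\end{equation}

\begin{lemma}\label{lem:hier}
For $1\le n\le n_1$, $\f\in\cP_0^n$ and $0\le t'\le t\le T$,
\[
\big|\E W_t(\f)-\E W_{t'}(T_N(t-t')\f)\big|\le C\eps_\omega+C\sum_{q=n}^{n+m-1}\int_{t'}^tV_q(s)\,ds .
\]
\end{lemma}

\begin{proof}
Apply Dynkin's formula to $W_s(\f^s)$, using \eqref{gen} and $\frac d{ds}(f_i^s\cdot v_s^N)=f_i^s\cdot F^N(v_s^N,\nu_s)$. By Lemma \ref{lem:apriori} and \eqref{burst}, the slow reactions contribute $O(\eps_\omega)$. By Lemma \ref{lem:apriori} and \eqref{bbound}, the terms of \eqref{gen} with $|S|\ge2$ contribute $O(\eps)$.

The terms with $S=\{i\}$ carry the factor $\one_{s<\tau}$. Replacing it by $1$ costs at most a bounded number of terms of the form
\[
C\,\E\int_0^t\one_{\tau\le s}\sum_y\bar f_i^s(y)\,D(\f^s_{S'},\e_y^\alpha;X_s)\,ds,\qquad S'\subset[n]\setminus\{i\}.
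\]
The times $s<1/M$ and $s>t-1/M$ contribute at most $C/M$, by Lemma \ref{lem:apriori}. For the other times we condition on $\cF_\tau$. The molecules only diffuse after $\tau$, so the conditional expectation of the sum over $y$ is at most
\[
\prod_{j\in S'}(f_j^\tau\cdot u_\tau)\ \sum_y\bar f_i^s(y)\big(T_N(s-\tau)u_\tau(y)\big)^\alpha .
\]
By \eqref{Pt}, each $f_j^\tau\cdot u_\tau$ is at most $C\fm M^{d/2}$. The same bound holds for one of the $|\alpha|$ last factors, once summed against $\bar f_i^s$. At most $m-1$ factors remain, and each is at most $C(\fm M^{d/2}+\kappa(s-\tau))$. This follows from \eqref{good} if $\tau>0$, and from $s\ge1/M$ if $\tau=0$. Since $\int_0^T\kappa^{m-1}\le C$, the time integral is at most $C\one_{\tau\le T}(\fm M^{d/2})^{n+m}$. Its expectation is $O(\eps)$ by \eqref{crude}.

Without the indicator, the binomial formula shows that the terms with $S=\{i\}$ add up to
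\[
\sum_{y,\alpha}b_s(f_i^s,y,\alpha)\sum_{\alpha'\le\alpha}\binom\alpha{\alpha'}v_s^N(y)^{\alpha-\alpha'}\,W_s\big(\f^s_{[n]\setminus\{i\}},\e_y^{\alpha'}\big).
\]
The part $\alpha'=0$ equals $(f_i^s\cdot F^N(v_s^N,\nu_s))\,W_s(\f^s_{[n]\setminus\{i\}})$. It cancels the term coming from the derivative of $-f_i^s\cdot v_s^N$. The other parts have between $n$ and $n+m-1$ arguments. Their coefficients are deterministic, and the sum of their absolute values is bounded by \eqref{bbound}.
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
We start with the initial term. For $1\le n\le n_1$ and $\f\in\cP_t^n$,
\begin{equation}\label{init}
|\E W_0(\f)|\le C\kappa(t).
\end{equation}
Indeed, the left side vanishes for Poisson data, and for $X_0=0$. For other deterministic data, $w_0=0$ and $\kappa\le1/\mu\le R+1$, so \eqref{init} follows from \eqref{wick}.

\medskip\noindent\textbf{\textit{High orders.}} Let $n_0\le n\le n_1$ and $\f\in\cP_{3h}^n$. On $\Omega_0$, formula \eqref{wick} gives, for all $t'\le T$,
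\[
|W_{t'}(\f)|\le C\big(\eps_\omega+h^{1/4}+\kappa(h)^{1/2}\big)^n\le C(\eps_\omega+h^{d+2})\le C\eps_\omega .
\]
On $\Omega_0^c$ we have $|W_{t'}(\f)|\le C(\fm M^{d/2})^n$. By \eqref{crude}, $|\E W_{t'}(\f)|\le C\eps_\omega$. We apply Lemma \ref{lem:hier} with $t'=(t-3h)^+$, use \eqref{init} when $t<3h$, and integrate in $t$:
\[
\int_0^TV_n\le C\eps_\omega+Ch\sum_{q=n}^{n+m-1}\int_0^TV_q\qquad(n_0\le n\le n_1).
\]
We iterate this inequality $d+2$ times, and then use $V_q\le C$ and $h^{d+2}\le C\eps$. This gives $\int_0^TV_n\le C\eps_\omega$ for $n_0\le n\le n_0+m$.

\medskip\noindent\textbf{\textit{Low orders.}} Let $V=\sum_{1\le n<n_0}V_n$. Lemma \ref{lem:hier} with $t'=0$ now gives
\[
V(t)\le C\kappa(t)+C\eps_\omega+C\int_0^tV .
\]
By Gronwall's lemma, $\int_0^TV\le C\eps_\omega$. The right side in Lemma \ref{lem:hier} is therefore $O(\eps_\omega)$ for $n=1,2$.

We may assume that $0\le\varphi\le1/n_C$, so that $f=N^{-d}P_N\varphi\in\cP_0$. Then
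\[
W_t(f)=\langle\varphi,w_t\rangle,\qquad W_t(f,f)=\langle\varphi,w_t\rangle^2-\mu^{-1}f^2\cdot u_t .
\]
We have $\E W_0(T_N(t)f)=0$. Since $f$ and $T_N(t)f$ are bounded by $N^{-d}$, both $\E[\mu^{-1}f^2\cdot u_t]$ and $\E W_0(T_N(t)f,T_N(t)f)$ are $O(1/M)$. This proves \eqref{sharp}, and Proposition \ref{prop:key}.
\end{proof}

\subsection{Conclusion}\label{s:conclusion}

\noindent\textbf{\textit{The likelihood of a history.}} Let $d\omega$ be the measure on histories obtained by summing over their length and their reactions, and integrating over their ordered times. For every constant $C$,
\begin{equation}\label{summable}
\int C^{|\omega|}\Big(1+\sum_is_i^{-3/4}\Big)d\omega<\infty .
\end{equation}
For a path $z$ of concentrations, set
\[
\cL(\omega,z)=\prod_i\lambda_{r_i}\big(\langle a^{r_i},z_{s_i-}\rangle,\nu_{s_i-}\big)\exp\Big(-\int_0^T\sum_{r\in\fR_s}\lambda_r\big(\langle a^r,z_s\rangle,\nu_s\big)ds\Big).
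\]
On $\cW$, the history of the PDMP has density $\mathfrak q(\omega)=\cL(\omega,v^\omega)$, and $\int_\cW\mathfrak q\,d\omega=1-\pi_R$.

Let $\omega^N$ be the history of the original process $u^N$. The density of a trajectory of a jump process is the product of the rates of its jumps, times the exponential of minus the integrated total rate. We separate in it the factors which belong to slow reactions. As the truncation has no effect on $\{\tau=\infty\}$, this gives, for bounded measurable $\Psi$,
\begin{equation}\label{like}
\E\big[\Psi(\omega^N,X)\one_{\omega^N\in\cW,\ \tau=\infty}\big]=\int_\cW\E^\omega\big[\Psi(\omega,X)\cL(\omega,u)\one_{\tau=\infty}\big]d\omega .
\end{equation}
Put $\mathfrak q^N(\omega)=\E^\omega[\cL(\omega,u)\one_{\tau=\infty}]$. On $\{\tau=\infty\}$, the arguments of the slow rates stay in a fixed bounded set. In particular $\cL(\omega,u)\le C^{|\omega|+1}$.

On the same event, we expand $\cL(\omega,u)-\cL(\omega,v^N)$ to second order. The first order term is a linear form in the $\langle a^{r_i},w_{s_i-}\rangle$, plus a time integral of linear forms in the $\langle a^r,w_s\rangle$. Its coefficients are deterministic and bounded by $C^{|\omega|+1}$. The remainder is at most
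\[
C^{|\omega|+1}\Big(\sum_i\langle a^{r_i},w_{s_i-}\rangle^2+\sum_r\int_0^T\langle a^r,w_s\rangle^2ds\Big).
\]
Suppose that $\eps_\omega\le\eps_0$. By \eqref{rough} and the Cauchy-Schwarz inequality, \eqref{sharp} still holds with $\one_{\tau=\infty}$ inside the expectations. It then holds for left limits too, by dominated convergence. With Lemma \ref{lem:det} and $\eps_\omega\le(1+|\omega|)\delta$, we obtain
\[
|\mathfrak q^N(\omega)-\mathfrak q(\omega)|\le C^{|\omega|+1}\Big(1+\sum_is_i^{-3/4}\Big)\delta .
\]
If $\eps_\omega>\eps_0$, the same bound holds because both densities are at most $C^{|\omega|+1}$. By \eqref{summable},
\begin{equation}\label{L1}
\int_\cW|\mathfrak q^N-\mathfrak q|\,d\omega\le C\delta .
\end{equation}
If the $a^r$ are only bounded, we use the first estimate of Lemma \ref{lem:det} instead of the second. This replaces $N^{-2}$ by $N^{-1}$, and the regularity of the $a^r$ is used nowhere else.

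The same expansion applies to $\cL(\omega,u)\,\Phi(\nu,\langle\varphi,u_T\rangle)$. The events left out have probability $\pi_R$ for $v$, and at most $\pi_R+C\delta$ for $u^N$ by \eqref{L1}. This proves (ii).

\medskip\noindent\textbf{\textit{The coupling.}} A maximal coupling of the densities $\mathfrak q$ and $\mathfrak q^N$ provides an event $\cG_0$, of probability
\[
\int_\cW\min(\mathfrak q,\mathfrak q^N)\,d\omega\ge1-\pi_R-C\delta,
\]
on which both processes have the same history $\omega\in\cW$, and $\tau=\infty$. This proves (i). By \eqref{like}, for every measurable set $\mathcal B$,
\begin{equation}\label{transfer}
\P\big(\cG_0\cap\{(\omega^N,X)\in\mathcal B\}\big)\le\int_\cW C^{|\omega|+1}\,\P^\omega\big(\tau=\infty,\ (\omega,X)\in\mathcal B\big)\,d\omega .
\end{equation}
Let $\cG$ be the part of $\cG_0$ on which $|\omega|\le\delta^{-1/2}$ and $\Omega_0$ holds. For such histories $\eps_\omega\le2\delta^{1/2}\le\eps_0$. By \eqref{rough}, \eqref{summable} and \eqref{transfer}, $\P(\cG_0\setminus\cG)\le C\delta$.

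If $\Lip\varphi\le1$, then $\|(1-T_N(3h))P_N\varphi\|_\infty\le Ch^{1/2}$. Hence, on $\cG$,
\[
\|w_t\|_*\le C\|T_N(3h)w_t\|_\infty+Ch^{1/2}\|w_t\|_1\le C(\delta^{1/2}+h^{1/4}).
\]
Since $h^{d+2}\le C\delta$, Lemma \ref{lem:det} gives the first part of (iii).

\medskip\noindent\textbf{\textit{The supremum norm.}} This step follows the argument of \cite{Blo92}. Let $c_0$ be a small constant. We may assume that $\mu\eta^2\ge1/c_0$, since \eqref{supnorm} is otherwise trivial. The histories with $N^{-1}+(1+|\omega|)\zeta>c_0\eta$ contribute at most $C(N^{-1}+\zeta)/\eta$ to \eqref{transfer}.

Fix one of the other histories. Consider under $\P^\omega$ the process without truncation, and let $\tau'$ be the first time at which $\|w_t\|_\infty>1$. Before $\tau'$ we have $D(\e_y^\alpha;X)=u(y)^\alpha+O(1/\mu)$. Let $\mathcal Z$ be the martingale part of $u$, stopped at $\tau'\wedge T$, and let $\mathcal Y_t=\int_0^tT_N(t-s)\,d\mathcal Z_s$. The mild formula and Gronwall's lemma give
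\[
\sup_{t\le T\wedge\tau'}\|w_t\|_\infty\le C\Big(\|w_0\|_\infty+\sup_{t\le T}\|\mathcal Y_t\|_\infty+c_0\eta\Big).
\]
For $x\in\Lambda$ and $t'\in N^{-2}\N\cap[0,T+1]$, consider the martingale $\int_0^tp_{t'-s}(x,\cdot)\cdot d\mathcal Z_s$, $t\le t'$. It equals $(T_N(t'-t)\mathcal Y_t)(x)$. Its jumps are at most $C/\mu$. By the energy identity for the heat equation, its bracket is at most
\[
\frac C\mu\int_0^{t'}\sum_{x'}\big(|\nabla_Np_s(x,x')|^2+p_s(x,x')^2\big)ds\le\frac C\mu .
\]
When $0\le t'-t\le N^{-2}$, the inverse of $T_N(t'-t)$ has norm at most $C$ on $L^\infty$, because $\Delta_N$ has norm at most $4dN^2$. Freedman's inequality, the Poisson tail bound and a union bound over $(x,t')$ therefore give
\[
\P^\omega\Big(\|w_0\|_\infty+\sup_{t\le T}\|\mathcal Y_t\|_\infty>c_0\eta\Big)\le CN^{d+2}e^{-c\mu\eta^2}.
\]
Outside this event, if $c_0$ is small, $\tau'>T$ and $\sup_t\|w_t\|_\infty\le\eta/2$. Also $\sup_t\|v_t^N-v_t^\omega\|_\infty\le\eta/2$ by Lemma \ref{lem:det}. With \eqref{transfer}, this proves \eqref{supnorm} and ends the proof of Theorem \ref{thm:main}. $\blacksquare$

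\section{Optimality of the error bound}\label{s4}

\noindent\textbf{\textit{Proof of Theorem \ref{thm:lower}.}} In the four networks, $k=n_C=n_D=\theta_1=1$, $\beta=0$ and $\nu_0=2$. The only slow reaction is $\nu\to\nu-1$, at rate $\nu\langle a,u_C^N\rangle$, with $0\le a\le2$. The fast reactions do not depend on $\nu$ and never increase the number of molecules. The initial configuration is Poisson, with $v_0^N=P_Nv_0$ and $\int v_0=1$. No truncation is used unless stated. Set
\[
Z=\int_0^{t_*}\langle a,u_C^N(s)\rangle\,ds,\qquad z=\int_0^{t_*}\langle a,v_C(s)\rangle\,ds>0,\qquad\mathfrak d=\dTV\big(u_D^N(t_*),v_D(t_*)\big).
\]
The time $t_*$ is chosen below. We first show that the rare species detects any bias in $Z$.

\begin{lemma}\label{lem:detect}
$|\E Z-z|\le C\mathfrak d$, with $C$ independent of $N$ and $\mu$.
\end{lemma}

\begin{proof}
Given $u_C^N$, the variable $u_D^N(t_*)$ is binomial with parameters $2$ and $e^{-Z}$. Testing against $\nu/2$ and $\one_{\nu=2}$, we find $|\E e^{-Z}-e^{-z}|\le\mathfrak d$ and $|\E e^{-2Z}-e^{-2z}|\le\mathfrak d$. Hence
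\[
\E(e^{-Z}-e^{-z})^2\le3\mathfrak d .
\]
The system is empty with probability $e^{-M}$, so $e^{-M}\le C\mathfrak d$. As $\E Z\le2t_*$, this proves the lemma when $M\le1$.

Let $M>1$. The variable $Z$ is at most $2t_*/M$ times the initial number of molecules, which is Poisson with mean $M$. So $\E[(1+Z)\one_{Z>20t_*}]\le Ce^{-M}\le C\mathfrak d$. For $Z\le20t_*$, Taylor's formula for the logarithm gives
\[
|Z-z+e^z(e^{-Z}-e^{-z})|\le C(e^{-Z}-e^{-z})^2 .
\]
In all cases the left side is at most $C(1+Z)$. It remains to take expectations.
\end{proof}

\noindent\textbf{\textit{The term $N^{-2}$.}} The first network has no fast reaction, and $v_0=a=1+\cos2\pi x_1$. Let $N\ge3$ and $\lambda_N=4N^2\sin^2(\pi/N)$. The projection of $\cos2\pi x_1$ is an eigenfunction of $-\Delta_N$ with eigenvalue $\lambda_N$, and its squared norm is $\lambda_N/(8\pi^2)$. Therefore
\[
z-\E Z=\frac{e^{-\lambda_Nt_*}-e^{-4\pi^2t_*}}{8\pi^2}\ge cN^{-2}.
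\]

\noindent\textbf{\textit{The term $\eps$.}} The second and third networks correspond to $q=2$ and $q=m$. We take $v_0=a=1$, and one fast reaction, which removes $q$ molecules from the site $y$ at rate $\mu^{1-q}(X(y))_q$. The limit $v_C$ is constant in space and solves $v_C'=-qv_C^q$. Given $N$ and $\mu$, choose $q\in\{2,m\}$ such that $\int_0^1\kappa^{q-1}\ge\eps/2$. Put $\bar\eps=\min(1,\eps)$.

Here the coefficients in \eqref{gen} are
\[
b(\f_S,y,q)=-(q)_{|S|}\,\mu^{1-|S|}\prod_{i\in S}f_i(y)\le0 .
\]
Let $\f$ be a list of $n$ probability vectors on $\T_N$. Dynkin's formula gives
\begin{equation}\label{death}
\E D(\f;X_t)=1-q\sum_{i=1}^n\int_0^t\sum_yf_i^s(y)\,\E D\big(\f^s_{[n]\setminus\{i\}},\e_y^q;X_s\big)ds-\mathcal E(\f,t),
\end{equation}
where $\mathcal E(\f,t)\ge0$ collects the terms with $|S|\ge2$. It follows that $0\le\E D(\f;X_t)\le1$ and $\mathcal E(\f,t)\le1$. With \eqref{heat}, we get $\mathcal E(\f,t)\le Cn^q\bar\eps$, where $C$ does not depend on $n$.

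On the other hand, $v_C(t)^n=1-qn\int_0^tv_C^{n+q-1}$. So $\eta_n(t)=\sup_\f|\E D(\f;X_t)-v_C(t)^n|$ satisfies
\[
\eta_n\le1,\qquad\eta_n(t)\le Cn^q\bar\eps+qn\int_0^t\eta_{n+q-1}(s)\,ds .
\]
We iterate, starting from $n=2q-1$. After $j$ steps the coefficient is at most $(2q^2t)^j$. From now on $t\le1/(4m^2)$, so that the series converges and $\eta_{2q-1}(t)\le C\bar\eps$.

Let $g(t)=\E D(\e_y^q;X_t)$, which does not depend on $y$. We take $\f=\e_y^q$ in \eqref{death} and keep only $S=[q]$ in $\mathcal E$. By Jensen's inequality and \eqref{heat},
\[
\mu^{1-q}\sum_{y'}p_s(y,y')^q\ge\big(p_{2s}(y,y)/\mu\big)^{q-1}\ge c\kappa(s)^{q-1}.
\]
Hence
\begin{equation}\label{deplete}
v_C(t)^q-g(t)\ge c\int_0^t\kappa(t-s)^{q-1}g(s)\,ds-Ct\bar\eps .
\end{equation}
The bias of the total mass is
\[
B(t):=\E\langle1,u_C^N(t)\rangle-v_C(t)=q\int_0^t(v_C^q-g).
\]
By \eqref{deplete}, $B(t)\ge-Ct^2\bar\eps$.

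Let now $t\ge N^{-2}$. The function $\kappa(s)^{q-1}(1+N^2s)^{1/2}$ is nonincreasing, so
\[
\frac{\int_0^{t/2}\kappa^{q-1}}{\int_0^1\kappa^{q-1}}\ge\frac{\int_0^{t/2}(1+N^2s)^{-1/2}ds}{\int_0^1(1+N^2s)^{-1/2}ds}\ge c\sqrt t .
\]
If $\int_0^{t/2}g\ge t/8$, integration of \eqref{deplete} gives $B(t)\ge ct^{3/2}\eps-Ct^2\bar\eps$. Otherwise $B(t/2)\ge t/8$, because $v_C^q\ge1-q^2t\ge1/2$ on $[0,t]$. Then \eqref{deplete} gives $B(t)\ge t/8-Ct^2\bar\eps$. In all cases,
\[
B(t)\ge\big(ct^{3/2}\one_{t\ge N^{-2}}-Ct^2\big)\bar\eps .
\]
We fix $t_*\le\min(T,1/(4m^2))$ small enough, and then $N_0\ge3$ with $N_0^{-2}\le t_*/2$. We obtain $\E Z-z=\int_0^{t_*}B\ge c\bar\eps$. Together with the first network and Lemma \ref{lem:detect}, this proves (i).

\medskip\noindent\textbf{\textit{Power rates.}} In the fourth network, $v_0=a=1$, and one molecule is removed from the site $y$ at rate $\mu(X(y)/\mu)^2$. Then
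\[
v_C'=-v_C^2,\qquad(v^N)'=-(v^N)^2-v^N/\mu .
\]
For $\mu\ge1$ we have $e^{-2t}\le v_t^N\le v_C(t)\le1$. Subtracting the two equations gives $v_C(t)-v_t^N\ge te^{-2t}/\mu$.

We apply Proposition \ref{prop:key} to the empty history, viewing the network as one of order $2$. Then $\eps\le C/(N\mu)\le\eps_0$ for $N$ large. The truncated and the original process differ with probability at most $CM^{-2}$, and both have mass at most $\|u_0\|_1$. Hence
\[
\E\langle1,u_C^N(t)\rangle=v_t^N+O\big(1/(N\mu)\big).
\]
Increasing $N_0$ if necessary, we get $z-\E Z\ge c/\mu$. Lemma \ref{lem:detect} gives (ii). $\blacksquare$

\end{document}
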